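\documentclass[12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\ann}{\mathbb{A}}
\newcommand{\sphere}{\overline{\mathbb{C}}}
\newcommand{\riem}{\Sigma}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\pre}{\mathcal{A}}
\newcommand{\Oqc}{\mathcal{O}^{\mathrm{qc}}}
\newcommand{\Oqco}{\mathcal{O}^{\mathrm{qc}}_0}
\newcommand{\qso}{\operatorname{QS}_0}
\newcommand{\qco}{\operatorname{QC}_0}
\newcommand{\rigo}{\operatorname{Rig}_0}
\newcommand{\pmodi}{\operatorname{PModI}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

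\title[A global chart for refined Teichm\"uller space]{A global Hilbert chart for the refined Teichm\"uller space of bordered Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radnell, Schippers and Staubach proved that the refined, or Weil--Petersson class, Teichm\"uller space of a bordered Riemann surface is a complex Hilbert manifold, holomorphically included in the usual Teichm\"uller space. We give a short proof. It rests on one observation: two quasiconformal maps with the same dilatation have Schwarzian derivatives whose difference is locally integrable, with a bound depending only on the maximal dilatation. It follows that the Bers embedding is a global Hilbert chart.

The same estimate shows that the rigged moduli space of conformal field theory is a Hilbert manifold, being the quotient of the refined Teichm\"uller space by a properly discontinuous group of biholomorphisms. Finally, we show that the resulting complex structure is the original one.
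\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the main theorem of Radnell, Schippers and Staubach \cite{RSS}. Let $\riem$ be a Riemann surface of genus $g$ bordered by $n$ curves, and let $\riem^*$ be its mirror image. The refined Teichm\"uller space $T_0(\riem)$ consists of those points of the Teichm\"uller space $T(\riem)$ whose marking maps have boundary values of Weil--Petersson class. Denote the Bers embedding by $\beta$, and the Hilbert space of hyperbolically square integrable holomorphic quadratic differentials on $\riem^*$ by $A_2^2(\riem^*)$.

\begin{theorem}\label{th:main}
Let $\riem$ be a bordered Riemann surface of type $(g,n)$, with $g\geq 0$ and $n\geq 1$.
\begin{enumerate}
\item The Bers embedding maps $T_0(\riem)$ bijectively onto $\beta(T(\riem))\cap A_2^2(\riem^*)$, which is open in $A_2^2(\riem^*)$. Thus $T_0(\riem)$ is a complex Hilbert manifold, and its inclusion in $T(\riem)$ is holomorphic.
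\item The modular group $\pmodi(\riem)$ acts on $T_0(\riem)$ freely and properly discontinuously by biholomorphisms. The quotient is the refined rigged moduli space, in both the border and the puncture model. This space is therefore a complex Hilbert manifold. Its complex structure does not depend on the base surface or the base rigging.
\item If $2g-2+n>0$, as is required for the construction in \cite{RSS}, then the complex structure in \textup{(1)} is the one constructed there.
\end{enumerate}
\end{theorem}

We first recall the earlier work. For the disc, the theory is due to Cui \cite{Cui}, Guo \cite{Guo}, and Takhtajan and Teo \cite{TT}, and the description in part (1) is found in \cite{TT}. For bordered surfaces the motivation comes partly from conformal field theory, where moduli spaces of surfaces with parametrized boundaries or with non-overlapping coordinate discs appear in the work of Segal \cite{Segal} and Vafa \cite{Vafa}. Radnell and Schippers related these spaces to $T(\riem)$, and showed that $T(\riem)$ fibres over a finite-dimensional Teichm\"uller space \cite{RS06,RS09,RS10}. The proof in \cite{RSS} refines this fibration. Its charts come from Schiffer variation, and their compatibility is proved using marked holomorphic families, estimates in the little Bloch space, and Carleson measures for Besov spaces.

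There is a second route, which is closer to ours. Yanagishita \cite{Ya} defined $p$-integrable Teichm\"uller spaces in terms of $L^p$ Beltrami differentials, for Fuchsian groups satisfying Lehner's condition. He gave them complex structures by means of the Bers embedding and the Douady--Earle extension. A further theorem of Radnell, Schippers and Staubach \cite{RSS17} provides $L^2$ representatives for the points of $T_0(\riem)$, and so identifies it with Yanagishita's space for $p=2$. In the disc, Wei and Matsuzaki \cite{WM} replaced the Douady--Earle extension by iterated Ahlfors--Weill extensions. See \cite{SS} for a survey. This route requires one to construct special quasiconformal representatives and to estimate their dilatations in $L^2$.

Our proof works with arbitrary representatives. Near a boundary curve, the Bers embedding of $\riem$ and the conformal welding map of the boundary values are obtained by solving the same Beltrami equation. The two solutions therefore differ by a map which is conformal \emph{across} the image of the curve. The integral of the modulus of a quadratic differential is conformally invariant, so the two Schwarzians differ by an $L^1$ term. By the Kraus--Nehari inequality this term is also hyperbolically bounded. Hence it is in $L^2$, and part (1) follows at once. Since the bound is uniform, it also supplies the local boundedness needed for parts (2) and (3).

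Several ingredients have precedents. The local nature of the boundary behaviour of the Bers embedding is familiar, for the supremum norm, from asymptotic Teichm\"uller theory \cite{GS,EGL}. A change of variables like ours is applied to pre-Schwarzians in \cite[Section 2.1]{RSS}. Deducing holomorphicity from local boundedness is a standard device, used for instance in \cite{RSS,Ya,WM}. Our contribution is the uniform comparison in Proposition \ref{pr:key} and the derivation of the whole theorem from it. From \cite{RSS} we take only definitions. Apart from classical quasiconformal theory, part (1) and the assertion about the group action use just one fact: for a quasiconformally extendible univalent function on the disc, square integrability of the Schwarzian and of the pre-Schwarzian are equivalent.

The paper is organized as follows. Section \ref{se:prelim} contains the definitions and the results that we quote. The estimate is proved in Section \ref{se:estimate}. In Section \ref{se:teich} we prove part (1) and treat changes of base point. Part (2) is proved in Section \ref{se:moduli}, and part (3) in Section \ref{se:fibre}.

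\section{Refined quasiconformal maps and the Bers embedding}\label{se:prelim}

In Sections \ref{se:classical} and \ref{se:bers} we fix notation and list the classical facts that we need. In Section \ref{se:refined} we recall the refined classes of mappings.

\subsection{Differentials and quasiconformal maps}\label{se:classical}

Let $\disk$ be the unit disc, $\disk^*=\sphere\setminus\overline{\disk}$, and $\ann(r,s)=\{r<|z|<s\}$. For a locally univalent function $u$, put $\pre(u)=u''/u'$ and $\Sch(u)=\pre(u)'-\frac12\pre(u)^2$. The Schwarzian satisfies
\begin{equation}\label{eq:chain}
 \Sch(a\circ w)=(\Sch(a)\circ w)\,(w')^2+\Sch(w).
\end{equation}
Let $X$ be a hyperbolic surface with line element $\lambda|dz|$, normalized so that $\lambda=(1-|z|^2)^{-1}$ on $\disk$. For a holomorphic $m$-differential $q$, with $m=1$ or $2$, set
\[
 \|q\|_\infty=\sup_X\lambda^{-m}|q|,\qquad \|q\|^2=\iint_X\lambda^{2-2m}|q|^2\,dA .
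\]
The differentials for which these are finite form a Banach space $A_m^\infty(X)$ and a separable Hilbert space $A_m^2(X)$, respectively.

We use freely the existence and uniqueness theorem for the Beltrami equation and the removability of quasicircles. We also need the following facts.

\begin{itemize}
\item[(Q1)] (Kraus--Nehari \cite[II.1]{Lehto}.) If $u:\disk\to\sphere$ is univalent then $\|\Sch(u)\|_\infty\leq 6$.
\item[(Q2)] (Quasiconformal Schwarz lemma \cite[II.3]{LV}.) For each $K$ there is an increasing function $\eta_K$, with $\eta_K(t)\to0$ as $t\to 0$, such that every $K$-quasiconformal homeomorphism $f$ between hyperbolic surfaces satisfies $d(f(x),f(y))\leq\eta_K(d(x,y))$. Here $d$ is hyperbolic distance.
\item[(Q3)] (\cite[Theorem II.8.1]{LV}.) A quasiconformal embedding of a plane domain agrees, on any given compact subset, with a quasiconformal homeomorphism of $\sphere$.
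\end{itemize}

Suppose that $h$ is a quasiconformal embedding of some $\ann(1,s)$ in $\disk^*$, extending to a homeomorphism of $S^1$. Reflecting in $S^1$ and applying (Q3), we obtain a quasiconformal homeomorphism of $\disk^*$ which agrees with $h$ on a thinner annulus $\ann(1,r)$. We call it a \emph{disc model} of $h$.

\subsection{Bordered surfaces and the Bers embedding}\label{se:bers}

A \emph{bordered surface of type $(g,n)$} is the interior $\riem$ of a compact bordered Riemann surface $\overline{\riem}$ of genus $g$, with numbered boundary curves $C_1,\ldots,C_n$. Quasiconformal maps between such surfaces extend continuously to the boundary. A \emph{collared chart} of $C_j$ is a conformal map $H_j$ from a collar of $C_j$ in $\riem$ onto an annulus $\ann(1,R)$, taking $C_j$ to $S^1$. By reflection it extends to a conformal map from a neighborhood of $C_j$ in the double $\riem^d$ onto $\ann(1/R,R)$. Points with $|H_j|<1$ lie in the mirror image $\riem^*$. Restricting the charts, we may use the same $R$ for all $j$.

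The space $T(\riem)$ consists of the classes $[\riem,f,\riem_1]$ of quasiconformal homeomorphisms $f:\riem\to\riem_1$. Two maps $f_1$ and $f_2$ are equivalent if there is a biholomorphism $\sigma$ such that $f_2^{-1}\circ\sigma\circ f_1$ is homotopic to the identity rel boundary. The Teichm\"uller distance $d_T$ between their classes is the infimum of $\frac12\log K$ over the $K$-quasiconformal maps homotopic to $f_2\circ f_1^{-1}$ rel boundary.

Write $\riem=\disk^*/\Gamma$ for a Fuchsian group $\Gamma$. The quotient map $\pi$ from the ordinary set of $\Gamma$ to $\riem^d$ is a covering, and $\riem^*=\disk/\Gamma$. Let $M(\riem)$ be the open unit ball of bounded Beltrami differentials on $\riem$. For $\mu\in M(\riem)$, let $w^\mu$ be a quasiconformal homeomorphism of $\sphere$ fixing $0$ and $\infty$, whose dilatation is the lift of $\mu$ on $\disk^*$ and zero on $\disk$. Then $\Sch(w^\mu|_{\disk})$ descends to a quadratic differential $\Phi(\mu)$ on $\riem^*$, and $\|\Phi(\mu)\|_\infty\leq6$ by (Q1). The case $\riem=\disk^*$, $\riem^*=\disk$ is included.

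\begin{theorem}[Bers; see {\cite[Chapter V]{Lehto}}, {\cite[Chapter 3]{Nag}}]\label{th:bers}
The map $\Phi:M(\riem)\to A_2^\infty(\riem^*)$ is holomorphic, has open image, and has a local holomorphic right inverse at every point of its image. It induces a homeomorphism $\beta$ of $(T(\riem),d_T)$ onto that image, which defines the complex structure of $T(\riem)$. For every quasiconformal homeomorphism $\rho:\riem'\to\riem$, the change of base point
\[
 \rho^*:T(\riem)\longrightarrow T(\riem'),\qquad [\riem,f,\riem_1]\longmapsto[\riem',f\circ\rho,\riem_1]
\]
is a biholomorphic isometry.
\end{theorem}

The inclusion
\begin{equation}\label{eq:inclusion}
 A_m^2(\riem^*)\subset A_m^\infty(\riem^*)
\end{equation}
is bounded. Indeed, $\riem^*$ is either a disc or a compact core with funnels attached, so its injectivity radius is bounded below. There is thus a $\delta>0$ such that any covering $\disk\to\riem^*$ is injective on $\{|z|<\delta\}$. The mean value inequality for the lift of $q$ gives $\pi\delta^2|q(0)|^2\leq(1-\delta^2)^{-2}\|q\|^2$, and $0$ may be placed over any point.

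\subsection{Refined mappings}\label{se:refined}

The following definitions are those of \cite{RSS}. Let $\Oqc$ be the set of univalent functions $F:\disk\to\mathbb{C}$ with $F(0)=0$ which extend quasiconformally to $\mathbb{C}$. By (Q3), an extension to a neighborhood of $\overline{\disk}$ suffices. Put
\[
 \Oqco=\{F\in\Oqc:\pre(F)\in A_1^2(\disk)\}.
\]
Given a quasisymmetry $h$ of $S^1$, extend it quasiconformally to $\disk^*$, and let $\nu$ be the dilatation of the extension. The welding map of $h$ is $F(h)=w^\nu|_{\disk}$. Its Schwarzian depends only on $h$, and we denote it by $\beta(h)=\Phi(\nu)$.

\begin{definition}\label{de:refined}
The class $\qso(S^1)$ consists of the quasisymmetries $h$ with $F(h)\in\Oqco$. A homeomorphism $\phi:C\to C'$ of boundary curves is in $\qso(C,C')$ if $H'\circ\phi\circ H^{-1}\in\qso(S^1)$ for some collared charts $H$ and $H'$. The class $\qco(\riem,\riem_1)$ consists of the quasiconformal homeomorphisms $f$ such that $f|_{C_j}\in\qso(C_j,f(C_j))$ for all $j$. The \emph{refined Teichm\"uller space} is
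\[
 T_0(\riem)=\{[\riem,f,\riem_1]\in T(\riem):f\in\qco(\riem,\riem_1)\}.
\]
\end{definition}

We quote two results about the disc. The first is \cite[Theorem 1]{Guo}; see also \cite[Chapter 2, Theorem 1.12]{TT}.

\begin{theorem}[Guo, Takhtajan--Teo]\label{th:disc}
A function $F\in\Oqc$ is in $\Oqco$ if and only if $\|\Sch(F)\|<\infty$. In particular, $h\in\qso(S^1)$ if and only if $\|\beta(h)\|<\infty$.
\end{theorem}

The second is proved in \cite[Chapter 1]{TT}; see also \cite[Section 4]{WM}. It is needed only to handle general base points and riggings.

\begin{theorem}[Takhtajan--Teo]\label{th:group}
The set $\qso(S^1)$ is a group. For fixed $\kappa\in\qso(S^1)$, the map $\beta(h)\mapsto\beta(h\circ\kappa)$, $h\in\qso(S^1)$, is continuous in the norm of $A_2^2(\disk)$.
\end{theorem}

\section{The Bers embedding near the boundary}\label{se:estimate}

In this section we compare the Bers embedding of a bordered surface with Schwarzians of univalent functions on the disc. For a Euclidean disc $B$, let $2B$ denote the concentric disc of twice the radius.

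\begin{lemma}\label{le:local}
For each $k<1$ there is a constant $c(k)$ with the following property. Let $u,v:2B\to\sphere$ be quasiconformal embeddings with the same dilatation $\mu$, where $\|\mu\|_\infty\leq k$. If $\mu$ vanishes on an open set $V\subset 2B$, then
\[
 \iint_{B\cap V}|\Sch(u)-\Sch(v)|\,dA\leq c(k).
\]
\end{lemma}

\begin{proof}
Let $w:2B\to\disk$ be a quasiconformal homeomorphism with dilatation $\mu$, taking the centre to $0$. By (Q2), $w(B)\subset\{|z|\leq t\}$ for some $t<1$ depending only on $k$. The maps $a=u\circ w^{-1}$ and $b=v\circ w^{-1}$ are univalent on all of $\disk$, and $w$ is conformal on $V$. By \eqref{eq:chain}, a change of variables, and (Q1),
\[
 \iint_{B\cap V}|\Sch(u)-\Sch(v)|\,dA=\iint_{w(B\cap V)}|\Sch(a)-\Sch(b)|\,dA
 \leq\iint_{|z|\leq t}\frac{12\,dA}{(1-|z|^2)^2}.\qedhere
\]
\end{proof}

In the next statement the norms are allowed to be infinite, and $\|\Sch(u_j)\|$ is taken over $\disk$.

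\begin{proposition}\label{pr:key}
Fix collared charts $H_1,\ldots,H_n$ of $\riem$ onto $\ann(1,R)$, and numbers $1<r\leq R$ and $k<1$. There is a constant $C$ with the following property. Let $\mu\in M(\riem)$ satisfy $\|\mu\|_\infty\leq k$. For each $j$, let $u_j:\{|z|<r\}\to\sphere$ be a quasiconformal embedding which is conformal on $\disk$, and whose dilatation on $\ann(1,r)$ is the expression of $\mu$ in the chart $H_j$. Then
\begin{equation}\label{eq:key}
 \|\Phi(\mu)\|\leq C\Big(1+\sum_{j}\|\Sch(u_j)\|\Big)
 \qquad\text{and}\qquad
 \sum_{j}\|\Sch(u_j)\|\leq C\big(1+\|\Phi(\mu)\|\big).
\end{equation}
\end{proposition}

\begin{proof}
All constants below are independent of $\mu$ and the $u_j$. Fix $j$ and let $A=\{r^{-1/2}\leq|z|<1\}$. Write $\Phi(\mu)=q_j(z)\,dz^2$ on $A$, using the reflected chart $H_j$. Cover $\overline A$ by finitely many discs $B$ with $2B\subset\ann(1/r,r)$. On each $2B$ choose a branch $\ell$ of $\pi^{-1}\circ H_j^{-1}$. It is univalent, and it preserves $S^1$ and each of its sides. Since $\ell$ is conformal across $S^1$, the hyperbolic density of $\riem^*$ in this chart satisfies
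\begin{equation}\label{eq:metric}
 \lambda(z)=\frac{|\ell'(z)|}{1-|\ell(z)|^2}\asymp\frac{1}{1-|z|^2}\qquad\text{on }A.
\end{equation}

The maps $w^\mu\circ\ell$ and $u_j$ have the same dilatation on $2B$. On $2B\cap\disk$ this dilatation vanishes, and $\Sch(w^\mu\circ\ell)=q_j+\Sch(\ell)$ by \eqref{eq:chain}. The fixed function $\Sch(\ell)$ is bounded on $B$. Applying Lemma \ref{le:local} and summing over the discs, we get
\[
 \iint_A|q_j-\Sch(u_j)|\,dA\leq C_1.
\]
By (Q1) and \eqref{eq:metric}, we also have $(1-|z|^2)^2|q_j-\Sch(u_j)|\leq C_2$ on $A$. Therefore
\begin{equation}\label{eq:difference}
 \iint_A(1-|z|^2)^2\,|q_j-\Sch(u_j)|^2\,dA\leq C_1C_2.
\end{equation}
The sets $\disk\setminus A$ and $\riem^*\setminus\bigcup_jH_j^{-1}(A)$ have finite hyperbolic area. By (Q1), their contributions to $\|\Sch(u_j)\|$ and $\|\Phi(\mu)\|$ are bounded by constants. Both inequalities in \eqref{eq:key} now follow from \eqref{eq:metric}, \eqref{eq:difference} and the triangle inequality.
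\end{proof}

The following standard lemma turns such bounds into holomorphicity.

\begin{lemma}\label{le:holo}
Let $\mathcal H$ be a Hilbert space continuously included in a Banach space $\mathcal B$, and let $\varphi$ be a holomorphic map from a complex Banach manifold to $\mathcal B$. If $\varphi$ takes values in $\mathcal H$ and is locally bounded in the norm of $\mathcal H$, then it is holomorphic as a map to $\mathcal H$.
\end{lemma}

\begin{proof}
The restrictions to $\mathcal H$ of elements of $\mathcal B^*$ separate points, so they are dense in $\mathcal H^*$. By local boundedness, for each $\alpha\in\mathcal H^*$ the function $\alpha\circ\varphi$ is a locally uniform limit of holomorphic functions. Thus $\varphi$ is weakly holomorphic, and hence holomorphic \cite[Section 8]{Mujica}.
\end{proof}

\section{The refined Teichm\"uller space is a Hilbert manifold}\label{se:teich}

We first prove part (1) of Theorem \ref{th:main}, and then show that changes of base point are biholomorphic.

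\subsection{The global chart}

\begin{theorem}\label{th:chart}
A point $p\in T(\riem)$ is in $T_0(\riem)$ if and only if $\|\beta(p)\|<\infty$. With $\beta$ as a global chart, $T_0(\riem)$ is a Hausdorff, second countable complex Hilbert manifold, and the inclusion $T_0(\riem)\to T(\riem)$ is holomorphic.
\end{theorem}

\begin{proof}
Let $p=[\riem,f,\riem_1]$, and let $\mu$ be the dilatation of $f$. Choose any collared charts $H_j$ of $C_j$ and $H_j'$ of $f(C_j)$. Let $h_j$ be the boundary values of $H_j'\circ f\circ H_j^{-1}$, and let $\nu_j$ be the dilatation of a disc model of this map. On a thin annulus $\ann(1,r)$, $\nu_j$ is the expression of $\mu$ in the chart $H_j$. Proposition \ref{pr:key}, with $u_j=w^{\nu_j}$, shows that $\|\beta(p)\|$ is finite if and only if every $\|\beta(h_j)\|$ is finite. By Theorem \ref{th:disc}, this holds if and only if every $h_j$ is in $\qso(S^1)$. Since the charts were arbitrary, the first claim follows.

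Thus $\beta$ maps $T_0(\riem)$ bijectively onto $\beta(T(\riem))\cap A_2^2(\riem^*)$. This set is open in $A_2^2(\riem^*)$, because $\beta(T(\riem))$ is open in $A_2^\infty(\riem^*)$ and the inclusion \eqref{eq:inclusion} is bounded. In the charts $\beta$, the inclusion of $T_0(\riem)$ in $T(\riem)$ is a restriction of the bounded linear map \eqref{eq:inclusion}, so it is holomorphic.
\end{proof}

\begin{remark}\label{re:compose}
A change of collared chart has a disc model which is conformal near $S^1$. Its boundary values are therefore in $\qso(S^1)$, by Proposition \ref{pr:key} with $\riem=\disk^*$ and $u_1(z)=z$. By Theorem \ref{th:group}, any collared charts may then be used in Definition \ref{de:refined}, and the classes $\qso$ and $\qco$ are closed under composition and inversion.
\end{remark}

\subsection{Change of base point}

\begin{theorem}\label{th:base}
If $\rho\in\qco(\riem',\riem)$, then $\rho^*$ restricts to a biholomorphism from $T_0(\riem)$ onto $T_0(\riem')$.
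\end{theorem}

\begin{proof}
By Theorem \ref{th:bers} and Lemma \ref{le:holo}, it suffices to bound $\|\beta(\rho^*p)\|$ for $p$ near a given point $p_0$ of $T_0(\riem)$. The same argument then applies to $\rho^{-1}$.

Choose collared charts $H_j$ of $C_j$ onto $\ann(1,R)$, and $H_j'$ of $\rho^{-1}(C_j)$. Let $W_j$ be a disc model of $H_j\circ\rho\circ(H_j')^{-1}$, agreeing with it on $\ann(1,r)$, and let $\kappa_j=W_j|_{S^1}\in\qso(S^1)$. By Theorem \ref{th:bers}, the points $p\in T(\riem)$ near $p_0$ have representatives $f_p$ whose dilatations $\mu(p)$ depend holomorphically on $p$ and satisfy $\|\mu(p)\|_\infty\leq k<1$. Let $\nu_j(p)\in M(\disk^*)$ be the expression of $\mu(p)$ in $H_j$ on $\ann(1,R)$, extended by zero. Let $w_{j,p}$ be a quasiconformal homeomorphism of $\disk^*$ with dilatation $\nu_j(p)$, and let $h_{j,p}$ be its boundary values.

The map $p\mapsto\beta(h_{j,p})=\Phi(\nu_j(p))$ is holomorphic into $A_2^\infty(\disk)$. On a neighborhood of $p_0$ in $T_0(\riem)$ it is bounded in $A_2^2(\disk)$, by Proposition \ref{pr:key} with $u_j=w^{\nu_j(p)}$. By Lemma \ref{le:holo} it is continuous into $A_2^2(\disk)$ there. Theorem \ref{th:group} now shows that $\|\beta(h_{j,p}\circ\kappa_j)\|$ is bounded near $p_0$.

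The map $w_{j,p}\circ W_j$ extends $h_{j,p}\circ\kappa_j$. On $\ann(1,r)$, its dilatation $\nu_j'(p)$ is the expression in $H_j'$ of the dilatation of $f_p\circ\rho$. The maps $f_p\circ\rho$ are uniformly quasiconformal. Applying Proposition \ref{pr:key} on $\riem'$ with $u_j=w^{\nu_j'(p)}$, we obtain
\[
 \|\beta(\rho^*p)\|\leq C\Big(1+\sum_j\|\beta(h_{j,p}\circ\kappa_j)\|\Big),
\]
which is the required bound.
\end{proof}

\begin{remark}
If $\riem'=\riem$ and $\rho$ is the identity on the boundary, we may take $H_j'=H_j$. Then each $\kappa_j$ is the identity, and Theorem \ref{th:group} is not needed. This is the case of the modular group.
\end{remark}

\section{The rigged moduli space is a Hilbert manifold}\label{se:moduli}

In this section we prove part (2) of Theorem \ref{th:main}. We begin with the modular group, and then identify the quotient.

\subsection{The modular group}

Let $\pmodi(\riem)$ be the group of quasiconformal self-maps of $\riem$ which are the identity on the boundary, modulo homotopy rel boundary. It acts on $T(\riem)$ by $[\rho]p=\rho^*p$. The proper discontinuity of this action is known \cite{RS06}. We include a proof, which also gives the Hausdorff property of the quotient.

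\begin{theorem}\label{th:action}
The group $\pmodi(\riem)$ acts on $T_0(\riem)$ by biholomorphisms. Every point has a neighborhood disjoint from all its non-trivial translates, and the quotient is Hausdorff.
\end{theorem}

\begin{proof}
The first claim is a case of Theorem \ref{th:base}. Since the inclusion $T_0(\riem)\to T(\riem)$ is continuous, it suffices to prove the others for $T(\riem)$. There the group acts by isometries of $d_T$. So it is enough to show, for $p=[\riem,f,\riem_1]$ and $L>0$, that only the identity fixes $p$, and that $d_T(p,[\rho]p)<L$ for only finitely many $[\rho]$.

If $[\rho]p=p$, then $f\circ\rho\circ f^{-1}$ is homotopic rel boundary to a conformal automorphism of $\riem_1$. This automorphism fixes the boundary pointwise, so it is the identity. Thus $[\rho]$ is trivial.

If $d_T(p,[\rho]p)<L$, then $f\circ\rho\circ f^{-1}$ is homotopic rel boundary to an $e^{2L}$-quasiconformal map $\omega$. Extend $\omega$ by the identity to the hyperbolic surface obtained from $\riem_1^d$ by deleting a closed disc in $\riem_1^*$. By (Q2), these maps $\omega$ are equicontinuous on the compact set $\overline{\riem}_1$. By the Arzel\`a--Ascoli theorem they form a totally bounded family. Two sufficiently close self-maps of $\overline{\riem}_1$ which agree on the boundary are homotopic rel boundary: join them by the short geodesics of a metric with geodesic boundary. Hence only finitely many classes $[\rho]$ occur.
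\end{proof}

\subsection{The border and puncture models}

Regard $S^1$ as the boundary of $\disk^*$. Let $\rigo(\riem)$ be the set of $n$-tuples $\tau=(\tau_1,\ldots,\tau_n)$ with $\tau_j\in\qso(S^1,C_j)$.

Next, let $X$ be a compact surface of genus $g$ with $n$ numbered punctures; we fill in the punctures when speaking of coordinates and discs around them. Let $\Oqc(X)$ be the set of $n$-tuples $\phi$ of conformal embeddings $\phi_j:\disk\to X$ such that $\phi_j(0)$ is the $j$th puncture, each $\phi_j$ extends quasiconformally to a neighborhood of $\overline{\disk}$, and the sets $\phi_j(\overline{\disk})$ are disjoint. Let $\Oqco(X)$ be the subset on which $\zeta_j\circ\phi_j\in\Oqco$ for all $j$, whenever $\zeta_j$ is a coordinate on a neighborhood of $\phi_j(\overline{\disk})$ vanishing at the puncture.

\begin{definition}
The \emph{border model} $\mathcal M_0^B(g,n)$ of the refined rigged moduli space is the set of pairs $(\riem_1,\psi)$ with $\riem_1$ of type $(g,n)$ and $\psi\in\rigo(\riem_1)$. The \emph{puncture model} $\mathcal M_0^P(g,n)$ is the set of pairs $(X,\phi)$ with $\phi\in\Oqco(X)$. In both cases, pairs are identified if a biholomorphism carries one rigging to the other.
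\end{definition}

We use two standard consequences of the Beurling--Ahlfors extension and conformal welding, as given in \cite[Sections 3--5]{RS06}. They concern arbitrary quasisymmetries.
\begin{itemize}
\item[(W1)] If $\riem$ and $\riem_1$ have the same type, then any $n$-tuple of quasisymmetries between corresponding boundary curves extends to a quasiconformal homeomorphism $\riem\to\riem_1$.
\item[(W2)] Deleting the closed discs $\phi_j(\overline{\disk})$ and restricting $\phi$ to $S^1$ gives a bijection from classes of pairs $(X,\phi)$, $\phi\in\Oqc(X)$, to classes of bordered surfaces with quasisymmetric boundary parametrizations. The inverse is given by sewing on discs, called \emph{caps}.
\end{itemize}

\begin{theorem}\label{th:moduli}
For $\tau\in\rigo(\riem)$, the map
\[
 P_\tau:T_0(\riem)\longrightarrow\mathcal M_0^B(g,n),\qquad[\riem,f,\riem_1]\longmapsto[\riem_1,f\circ\tau]
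\]
is onto, and its fibres are the orbits of $\pmodi(\riem)$. There is a unique complex Hilbert manifold structure on $\mathcal M_0^B(g,n)$ for which $P_\tau$ is a local biholomorphism, and it does not depend on $(\riem,\tau)$. The bijection \textup{(W2)} identifies $\mathcal M_0^P(g,n)$ with $\mathcal M_0^B(g,n)$.
\end{theorem}

\begin{proof}
Here the boundary curves of $\riem_1$ are numbered by means of $f$. By Remark \ref{re:compose}, $f\in\qco(\riem,\riem_1)$ if and only if $f\circ\tau\in\rigo(\riem_1)$. Thus $P_\tau$ is well defined, and it is onto by (W1). It is clearly constant on orbits. Conversely, suppose that $\sigma\circ f_1\circ\tau=f_2\circ\tau$ for a biholomorphism $\sigma$. Then $\rho=f_1^{-1}\circ\sigma^{-1}\circ f_2$ is the identity on the boundary, and $\rho^*$ takes the class of $f_1$ to that of $f_2$. By Theorem \ref{th:action}, the Hilbert manifold structure descends to the quotient.

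Given another pair $(\riem',\tau')$, use (W1) to choose $\rho:\riem'\to\riem$ with $\rho\circ\tau'=\tau$. Then $\rho\in\qco(\riem',\riem)$ and $P_{\tau'}\circ\rho^*=P_\tau$. By Theorem \ref{th:base} the two complex structures agree.

Finally, let $\phi\in\Oqc(X)$. Let $H_j$ be a collared chart of the $j$th boundary curve of $X\setminus\bigcup_i\phi_i(\overline{\disk})$, and let $\zeta_j$ be a coordinate as above. Extend $\phi_j$ quasiconformally beyond $S^1$, and let $\nu$ be the dilatation of a disc model of $H_j\circ\phi_j$. On a thin annulus $\ann(1,r)$, the map $\zeta_j\circ\phi_j$ also has dilatation $\nu$. By Proposition \ref{pr:key} for the surface $\disk^*$, the norm $\|\Sch(\zeta_j\circ\phi_j)\|$ is finite if and only if $\|\Phi(\nu)\|$ is. By Theorem \ref{th:disc}, this says that $\zeta_j\circ\phi_j\in\Oqco$ if and only if $H_j\circ\phi_j|_{S^1}\in\qso(S^1)$. So (W2) matches the two refined classes.
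\end{proof}

\section{Compatibility with the fibre charts}\label{se:fibre}

It remains to prove part (3) of Theorem \ref{th:main}. Nothing in the preceding sections depends on this comparison. Assume that $2g-2+n>0$ and fix $\tau\in\rigo(\riem)$.

\subsection{The fibre charts}

The map $\psi\mapsto(\pre(\psi),\psi'(0))$ identifies $\Oqc$ with an open subset of $A_1^\infty(\disk)\oplus\mathbb{C}$ \cite{RS09}. It therefore identifies $\Oqco$ with an open subset of $A_1^2(\disk)\oplus\mathbb{C}$.

Radnell and Schippers \cite{RS06,RS10} cover the unrefined space $T(\riem)$ by the images of biholomorphisms
\[
 \Theta:\Delta\times U\longrightarrow\Theta(\Delta\times U)\subset T(\riem)
\]
onto open sets, where $\Delta\subset\mathbb{C}^{3g-3+n}$ and $U\subset(\Oqc)^n$ are open. Each $\Theta$ is built from the following data:
\begin{itemize}
\item a punctured surface $X$, with coordinates $\zeta_j:E_j\to\mathbb{C}$ centred at the punctures, such that $\psi_j(\overline{\disk})\subset\zeta_j(E_j)$ for all $\psi\in U$;
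\item Schiffer variations $v^\epsilon:X\to X^\epsilon$, $\epsilon\in\Delta$, which are quasiconformal, locally uniformly in $\epsilon$, and conformal on each $E_j$.
\end{itemize}
We need only one further property of $\Theta$.
\begin{itemize}
\item[(F)] If $\Theta(\epsilon,\psi)=[\riem,f,\riem_1]$, then the surface obtained by sewing punctured caps to $\riem_1$ along $f\circ\tau$ can be identified conformally with $X^\epsilon$, in such a way that the $j$th cap is parametrized by $v^\epsilon\circ\zeta_j^{-1}\circ\psi_j$.
\end{itemize}
The charts of \cite[Section 5.3]{RSS} are the inverses of the restrictions of the maps $\Theta$ to $\Delta\times U_0$, where $U_0=U\cap(\Oqco)^n$ carries the Hilbert structure.

\subsection{The comparison}

\begin{theorem}\label{th:fibre}
Each $\Theta$ restricts to a biholomorphism from $\Delta\times U_0$ onto the open subset $\Theta(\Delta\times U)\cap T_0(\riem)$ of the Hilbert manifold of Theorem \ref{th:chart}.
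\end{theorem}

\begin{proof}
Fix collared charts $H_j$ and put $\tau_j'=H_j^{-1}|_{S^1}$. By (W1) there is a $\rho\in\qco(\riem,\riem)$ with $\rho\circ\tau'=\tau$, and $\rho^*\circ\Theta$ satisfies (F) with respect to $\tau'$. By Theorem \ref{th:base} we may therefore assume that $\tau=\tau'$. Let $\riem^P$ be the surface obtained by sewing punctured caps to $\riem$. The $j$th cap and the $j$th collar together form a punctured coordinate disc $\{0<|z|<R\}$ in $\riem^P$.

Fix $p_0=\Theta(\epsilon^0,\psi^0)$. The points $p=\Theta(\epsilon,\psi)$ near $p_0$ in $T(\riem)$ have uniformly quasiconformal representatives $f_p$. Extend $f_p$ by the identity on the caps and compose with $(v^\epsilon)^{-1}$. By (F), this gives uniformly quasiconformal homeomorphisms $\omega_p:\riem^P\to X$, equal to $\zeta_j^{-1}\circ\psi_j$ on the $j$th cap.

We claim that there is an $r>1$ such that $\omega_p$ maps the $j$th disc $\{0<|z|<r\}$ into $E_j$, for all $j$ and all $p$ near $p_0$. Let $\delta>0$ be the least of the hyperbolic distances in $X$ from $\zeta_j^{-1}\circ\psi_j^0(\disk\setminus\{0\})$ to $X\setminus E_j$. By (Q2) we can choose $r$ so that every $\omega_p$ takes each radial segment of $\ann(1/r,r)$ to a set of diameter less than $\delta/2$. Convergence in $\Oqc$ implies locally uniform convergence on $\disk$. So for $p$ near $p_0$, the maps $\omega_p$ and $\omega_{p_0}$ are within $\delta/2$ of each other on $|z|=1/r$. This proves the claim.

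Since $v^\epsilon$ is conformal on $E_j$, Proposition \ref{pr:key} applies to the extensions $u_j=\zeta_j\circ\omega_p$ of $\psi_j$. Thus, on a neighborhood of $p_0$ in $T(\riem)$,
\begin{equation}\label{eq:fibre}
 1+\|\beta(p)\|\asymp1+\sum_j\|\Sch(\psi_j)\|.
\end{equation}
By Theorems \ref{th:disc} and \ref{th:chart}, $p\in T_0(\riem)$ if and only if $\psi\in U_0$. By Lemma \ref{le:holo}, it remains to show that $\Theta$ and $\Theta^{-1}$ are locally bounded in the Hilbert norms.

Let $\psi,\psi^0\in U_0$, fix $j$, and put $N=\pre(\psi_j)$ and $N_0=\pre(\psi_j^0)$. We norm these as one-differentials, and their derivatives and products as quadratic differentials. For $D=\sum a_mz^m$, Parseval's formula gives
\[
 \|D\|^2=\pi\sum_{m\geq0}\frac{|a_m|^2}{m+1},\qquad\|D'\|^2=\pi\sum_{m\geq0}\frac{2m\,|a_m|^2}{(m+1)(m+2)}.
\]
Hence $\|D'\|\leq2\|D\|$ and $\|D\|\leq2|D(0)|+2\|D'\|$. The first inequality yields
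\[
 \|\Sch(\psi_j)\|\leq\big(2+\tfrac12\|N\|_\infty\big)\|N\|,
\]
so $\Theta$ is locally bounded by \eqref{eq:inclusion} and \eqref{eq:fibre}.

For the inverse, take $D=N-N_0$, so that $D'=\Sch(\psi_j)-\Sch(\psi_j^0)+DN_0+\frac12D^2$. The second inequality yields
\[
 \|D\|\leq2\|D\|_\infty+2\|\Sch(\psi_j)-\Sch(\psi_j^0)\|+2\|D\|_\infty\|N_0\|+\|D\|_\infty\|D\|.
\]
For $p$ near $p_0$ we have $\|D\|_\infty\leq\frac12$. Since $\|D\|$ is finite, the last term can be absorbed on the left. By \eqref{eq:fibre}, $\|D\|$ is then bounded for $p$ near $p_0$ in $T_0(\riem)$. This completes the proof of the theorem, and of Theorem \ref{th:main}.
\end{proof}

\begin{remark}
In particular, the fibre charts are holomorphically compatible with one another. The refined rigged Teichm\"uller space of \cite{RSS} is, as a set, the quotient of $T_0(\riem)$ by the subgroup of $\pmodi(\riem)$ generated by boundary Dehn twists. Its charts are the images of the fibre charts. By Theorems \ref{th:action} and \ref{th:fibre} it too is a Hilbert manifold, and the projections from $T_0(\riem)$ to it, and from it to the rigged moduli space, are local biholomorphisms.
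\end{remark}

\begin{thebibliography}{99}

\bibitem{Cui} G. Cui, \emph{Integrably asymptotic affine homeomorphisms of the circle and Teichm\"uller spaces}, Sci. China Ser. A \textbf{43} (2000), 267--279.

\bibitem{EGL} C. J. Earle, F. P. Gardiner and N. Lakic, \emph{Asymptotic Teichm\"uller space, Part I: The complex structure}, Contemp. Math. \textbf{256} (2000), 17--38.

\bibitem{GS} F. P. Gardiner and D. P. Sullivan, \emph{Symmetric structures on a closed curve}, Amer. J. Math. \textbf{114} (1992), 683--736.

\bibitem{Guo} H. Guo, \emph{Integrable Teichm\"uller spaces}, Sci. China Ser. A \textbf{43} (2000), 47--58.

\bibitem{Lehto} O. Lehto, \emph{Univalent Functions and Teichm\"uller Spaces}, Graduate Texts in Mathematics 109, Springer, 1987.

\bibitem{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal Mappings in the Plane}, 2nd ed., Springer, 1973.

\bibitem{Mujica} J. Mujica, \emph{Complex Analysis in Banach Spaces}, North-Holland, 1986.

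\bibitem{Nag} S. Nag, \emph{The Complex Analytic Theory of Teichm\"uller Spaces}, Wiley, 1988.

\bibitem{RS06} D. Radnell and E. Schippers, \emph{Quasisymmetric sewing in rigged Teichm\"uller space}, Commun. Contemp. Math. \textbf{8} (2006), 481--534.

\bibitem{RS09} D. Radnell and E. Schippers, \emph{A complex structure on the set of quasiconformally extendible non-overlapping mappings into a Riemann surface}, J. Anal. Math. \textbf{108} (2009), 277--291.

\bibitem{RS10} D. Radnell and E. Schippers, \emph{Fiber structure and local coordinates for the Teichm\"uller space of a bordered Riemann surface}, Conform. Geom. Dyn. \textbf{14} (2010), 14--34.

\bibitem{RSS} D. Radnell, E. Schippers and W. Staubach, \emph{A Hilbert manifold structure on the refined Teichm\"uller space of bordered Riemann surfaces}, arXiv preprint, July 2012.

\bibitem{RSS17} D. Radnell, E. Schippers and W. Staubach, \emph{Quasiconformal maps of bordered Riemann surfaces with $L^2$ Beltrami differentials}, J. Anal. Math. \textbf{132} (2017), 229--245.

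\bibitem{SS} E. Schippers and W. Staubach, \emph{Weil--Petersson Teichm\"uller theory of surfaces of infinite conformal type}, arXiv:2302.06408.

\bibitem{Segal} G. Segal, \emph{The definition of conformal field theory}, in Topology, Geometry and Quantum Field Theory, London Math. Soc. Lecture Note Ser. 308, Cambridge Univ. Press, 2004, 421--577.

\bibitem{TT} L. A. Takhtajan and L.-P. Teo, \emph{Weil--Petersson metric on the universal Teichm\"uller space}, Mem. Amer. Math. Soc. \textbf{183} (2006), no. 861.

\bibitem{Vafa} C. Vafa, \emph{Conformal theories and punctured surfaces}, Phys. Lett. B \textbf{199} (1987), 195--202.

\bibitem{WM} H. Wei and K. Matsuzaki, \emph{The $p$-integrable Teichm\"uller space for $p\geq1$}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{99} (2023), 37--42.

\bibitem{Ya} M. Yanagishita, \emph{Introduction of a complex structure on the $p$-integrable Teichm\"uller space}, Ann. Acad. Sci. Fenn. Math. \textbf{39} (2014), 947--971.

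\end{thebibliography}

\end{document}
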